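\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definitionletter}[theoremletter]{Definition}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inn}{in}
\newcommand{\gi}{\mathfrak g}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vot}{\mathbin{\overline\otimes}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}

\title{Property (S) without exactness and unique prime factorization of group von Neumann algebras}
\author{Claude}
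\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ozawa's class $\mathcal S$ consists of the exact groups with property (S). We show that property (S) does not imply exactness, settling a question recorded by Deprez. In fact, every compactly generated totally disconnected group is the quotient of a group with property (S) by a discrete abelian subgroup. We also establish property (S) for all graphical $C'(1/24)$ groups with finite relators, including Osajda's groups containing expanders. Finally, we extend unique prime factorization from class $\mathcal S$ to products that involve continuum many such non-exact groups.
\end{abstract}

\section{Introduction}

Ozawa's class $\mathcal S$ of bi-exact groups \cite{Oza06} grew out of his proof that the von Neumann algebra of a hyperbolic group is \emph{solid}: the relative commutant of every diffuse subalgebra is amenable \cite{Oza04}. The same method led Ozawa and Popa to unique prime factorization for tensor products of such algebras \cite{OP04}. These results were carried over to locally compact second countable (lcsc) groups by Brothier, Deprez and Vaes \cite{BDV18} and by Deprez \cite{Dep20}. Factorization theorems for larger classes of algebras appear in \cite{HI17,DP23,Iso25}. They go up to the biexact von Neumann algebras, which for countable groups correspond precisely to class $\mathcal S$ \cite{DP23}.

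Membership in class $\mathcal S$ consists of two conditions. The first is exactness and the second is the following.

\begin{definitionletter}[\cite{BDV18,Dep20}]
An lcsc group $G$ has \emph{property (S)} if there is a norm continuous map $\eta:G\to\Prob(G)$ such that
\begin{equation}\label{eq:S}
\lim_{k\to\infty}\norm{\eta(gkh)-g\cdot\eta(k)}=0
\end{equation}
uniformly for $g,h$ in compact sets.
\end{definitionletter}

The main theorem of \cite{Dep20}, Theorem~B there, says that the two conditions together are equivalent to amenability of the action of $G$ on its universal small-at-infinity boundary $\nu^uG$. Deprez notes that it is unknown whether exactness is redundant, that is, whether property (S) alone characterizes this amenability.

In this paper we show that it is not redundant. For totally disconnected groups, property (S) puts no restriction at all on the quotient by an abelian normal subgroup.

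\begin{theoremletter}\label{thm:ext}
Let $\Sigma$ be a compactly generated, totally disconnected lcsc group. There are a compactly generated, totally disconnected lcsc group $G$ with property (S) and a discrete abelian normal subgroup $N\subseteq G$ with $G/N\cong\Sigma$. The group $G$ is exact if and only if $\Sigma$ is.

In particular, there are finitely generated groups $G$ with property (S) that are not exact, and for which $G\curvearrowright\nu^uG$ is therefore not amenable.
\end{theoremletter}

For a discrete group $\Sigma=F/R$, with $F$ free of finite rank, one can take $G=F/[R,R]$. This choice comes from the recent work of Wang \cite[Theorem~1.4 and Remark~4.2]{Wan26}. He shows that $L(F/[R,R])$ is solid for non-exact $\Sigma$, which gives non-exact groups with solid von Neumann algebra, and that $F/[R,R]$ is bi-exact if and only if $\Sigma$ is exact. What we add is that property (S) holds for every $\Sigma$, discrete or not. The proof is short: it combines Ozawa's weights for wreath products \cite[Section~15.3]{BO08} with a lifting result of Deprez that does not use exactness.

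One might still hope that exactness is automatic when there are no amenable normal subgroups. It is not. The terminology in the next theorem is recalled in Section~\ref{sec:sc}.

\begin{theoremletter}\label{thm:sc}
Every group defined by a graphical $C'(1/24)$ presentation with finitely many generators and finite components has property (S).
\end{theoremletter}

The closest earlier result is Oyakawa's theorem that finitely generated classical $C'(1/33)$ groups are bi-exact \cite{Oya23}. Classical presentations are the graphical ones whose components are cycles. Theorem~\ref{thm:sc} allows arbitrary finite graphs, and so it applies to the groups of Osajda \cite{Osa20,Osa18}.

\begin{corollaryletter}\label{cor:ex}
There is a finitely generated torsion-free group with property (S) whose reduced C$^*$-algebra is simple and whose Cayley graph contains an isometrically embedded expander. There is also a finitely generated, residually finite, non-exact group with property (S).
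\end{corollaryletter}

Since property (S) is strictly weaker than bi-exactness, we next ask whether the factorization theorems \cite[Theorems~G and~H]{Dep20} extend beyond class $\mathcal S$. For countable groups we replace exactness by the condition below. For $x=(x_1,\dots,x_d)\in L(\Gamma)^d$, put
\[
\norm{x}_{\oh}=\Big\lVert\sum_i x_i\otimes\overline{x_i}\Big\rVert_{L(\Gamma\times\Gamma)}^{1/2},
\]
where the bar denotes complex conjugation of Fourier coefficients.

\begin{definitionletter}
A countable group $\Gamma$ has \emph{property (OH)} if, for every $d$, each $x\in L(\Gamma)^d$ with $\norm x_{\oh}\le1$ is a $\norm{.}_2$-limit of tuples $a\in\mathbb C[\Gamma]^d$ with $\norm a_{\oh}\le 1$.
\end{definitionletter}

Exact groups have property (OH), by Lemma~\ref{lem:OH}. Hence the following theorem contains the discrete case of Deprez's factorization theorems.

\begin{theoremletter}\label{thm:upf}
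Let $\Gamma_1,\dots,\Gamma_n$ be countable groups with property (S). Assume that $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ has property (OH).
\begin{enumerate}
\item[(i)] If $n=1$, then $L(\Gamma)$ is solid.
\item[(ii)] Suppose that all $\Gamma_i$ are icc and nonamenable, and that $L(\Gamma)$ is stably isomorphic to $N_1\vot\cdots\vot N_m$ for II$_1$ factors $N_j$. Then there is a partition of $\{1,\dots,n\}$ into nonempty sets $I_1,\dots,I_m$ such that $N_j$ is stably isomorphic to $L(\prod_{i\in I_j}\Gamma_i)$ for every $j$. In particular $m\le n$, with equality if and only if all $N_j$ are prime.
\end{enumerate}
\end{theoremletter}

The proof is that of Ozawa and Popa, with property (OH) isolating the only place where exactness enters. The real work is to verify this property for \emph{products} of non-exact groups.

\begin{theoremletter}\label{thm:family}
Let $\mathcal C$ be any countable family of countable exact groups. There is a family $\mathcal G$ of continuum many pairwise non-isomorphic, finitely generated, icc, non-exact groups with property (S) such that every finite product of groups from $\mathcal C\cup\mathcal G$ has property (OH).

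Thus, if $\mathcal C$ consists of nonamenable icc groups in class $\mathcal S$, the conclusions of Theorem~\ref{thm:upf} hold for all finite products of groups from $\mathcal C\cup\mathcal G$.
\end{theoremletter}

The members of $\mathcal G$ are small cancellation groups containing expanders. Deformation methods give unique prime factorization for other classes that include non-exact groups, see for instance \cite{Pet09,SW13}. By a different argument from ours, Zhao and Dong \cite{ZD26} recently constructed a graphical $C'(1/24)$ group $G_0$ containing expanders for which $C^*_r(G_0)$ is locally reflexive. Theorem~\ref{thm:sc}, Lemma~\ref{lem:OH} and Theorem~\ref{thm:upf} show that $L(G_0)$ is solid as well.

We have not been able to decide whether property (OH) can be deleted from Theorem~\ref{thm:upf}, and we prove that theorem only for discrete groups.

\section{Preliminaries and notation}

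The identity of a group is written $1$. The left and right regular representations are $\lambda$ and $\rho$.

\subsection{Property (S)}

We use two criteria of Deprez. Neither assumes exactness.

\begin{proposition}[{\cite[Propositions~3.1 and~4.1]{Dep20}}]\label{prop:crit}
An lcsc group $G$ has property (S) in each of the following cases.
\begin{enumerate}
\item[(a)] There are Borel maps $\eta_n:G\to\Prob(G)$ such that, for every compact $K\subseteq G$,
\[
\lim_{n\to\infty}\limsup_{k\to\infty}\sup_{g,h\in K}\norm{\eta_n(gkh)-g\cdot\eta_n(k)}=0.
\]
\item[(b)] There are a closed amenable subgroup $H\subseteq G$ and a Borel map $\eta:G\to\Prob(G/H)$ satisfying \eqref{eq:S} uniformly for $g,h$ in compact sets.
\end{enumerate}
\end{proposition}

When normalizing nonzero vectors, we use the inequality
\begin{equation}\label{eq:normalize}
\Big\lVert\frac{\zeta}{\norm\zeta}-\frac{\zeta'}{\norm{\zeta'}}\Big\rVert\le\frac{2\norm{\zeta-\zeta'}}{\norm\zeta}.
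\end{equation}

\subsection{Graphical small cancellation}\label{sec:sc}

Let $S$ be a finite set and $\Theta=\bigsqcup_n\Theta_n$ a disjoint union of finite connected graphs, each containing a cycle. Oriented edges are labelled by $S\sqcup S^{-1}$, with opposite orientations having inverse labels. We assume that distinct edges leaving a vertex have distinct labels, and we keep only one component of each labelled isomorphism type. The associated group is
\[
G=\langle S\mid\text{labels of closed paths in }\Theta\rangle.
\]
A reduced path in $\Theta$ is a \emph{piece} if its label is also read on a path that is not its image under a label-preserving automorphism of $\Theta$. Write $\gi_n$ for the girth of $\Theta_n$. The presentation is $C'(1/24)$ if every piece in $\Theta_n$ has length less than $\gi_n/24$. We assume this from now on.

Let $X$ be the Cayley graph of $G$. A \emph{relator} $R$ is the image of a label-preserving map $\Theta_n\to X$, and we put $\gi(R)=\gi_n$. The following facts are standard.

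\begin{enumerate}
\item[(F1)] Each label-preserving map $\Theta_n\to X$ is an isometric embedding with convex image \cite[Lemma~2.15]{GS18}.
\item[(F2)] A reduced path contained in two distinct relators $R,R'$ is a piece in both. So its length is less than $\min\{\gi(R),\gi(R')\}/24$.
\item[(F3)] Every closed path in $X$ bounds a van Kampen diagram in which each face $\Pi$ is labelled by a simple closed path in $\Theta$ and each interior arc is a piece \cite[Lemma~2.4]{GS18}. Thus $\partial\Pi$ maps to an embedded cycle in a relator $R(\Pi)$, and the interior arcs of $\partial\Pi$ are shorter than $\gi(R(\Pi))/24$.
\item[(F4)] A nonempty freely reduced word that is trivial in $G$ contains more than half of the label of a simple closed path in $\Theta$. This is Greendlinger's lemma \cite[Section~V.4]{LS77}, applied to the diagrams of (F3).
\end{enumerate}

A shortest cycle in $\Theta_n$ is not a piece, so its label determines $n$. Hence only finitely many components have girth below any given bound.

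For a geodesic $\gamma$ in $X$, the intersection $\gamma\cap R$ is empty or a subpath, by (F1). We denote its number of edges by $o_R(\gamma)$.

\subsection{Von Neumann algebras}

We need two results of Haagerup \cite[Lemmas~2.2 and~2.4]{Haa85}. First, a finite von Neumann algebra $P$ is amenable if and only if
\[
\Big\lVert\sum_{i=1}^d pv_i\otimes\overline{pv_i}\Big\rVert_{\min}=d
\]
for all unitaries $v_1,\dots,v_d\in P$ and all nonzero central projections $p\in P$. Second, $\norm{\sum_i x_i\otimes\overline{y_i}}_{\min}\le\norm x_{\oh}\norm y_{\oh}$, so that $\norm{.}_{\oh}$ is a norm.

Testing on vectors of the form $\xi\otimes\overline\xi$ gives $\norm{x_i}\le\norm x_{\oh}$. By Mazur's theorem, to prove property (OH) it therefore suffices to find, for each $x$ in the unit ball, tuples $a^j\in\mathbb C[\Gamma]^d$ that converge to $x$ coefficientwise and satisfy $\limsup_j\norm{a^j}_{\oh}\le1$.

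\begin{lemma}\label{lem:OH}
Property (OH) passes to subgroups. It holds whenever $C^*_r(\Gamma)$ is locally reflexive, in particular whenever $\Gamma$ is exact.
\end{lemma}

\begin{proof}
Completely contractive maps do not increase $\norm{.}_{\oh}$. For the first claim, apply the conditional expectation onto the algebra of the subgroup.

For the second, view $L(\Gamma)$ as a direct summand of $C^*_r(\Gamma)^{**}$. Local reflexivity provides complete contractions $\operatorname{span}\{x_1,\dots,x_d\}\to C^*_r(\Gamma)$ that converge $\sigma$-weakly to the inclusion. Their values can be approximated in norm from $\mathbb C[\Gamma]$. Exact C$^*$-algebras are locally reflexive \cite[Chapter~9]{BO08}.
\end{proof}

For von Neumann subalgebras $Q,B$ of a separable tracial von Neumann algebra $M$, Popa's criterion \cite{Pop06} states that $Q\not\prec_MB$ if and only if there are unitaries $u_k\in Q$ with $\norm{E_B(xu_ky)}_2\to0$ for all $x,y\in M$. If $Q\not\prec_MB_j$ for $j=1,\dots,n$, then a single sequence works for all $j$. To see this, apply the criterion to $\bigoplus_jB_j$ and the diagonal copy of $Q$ in $M^{\oplus n}$.

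Finally, we use \cite[Proposition~12]{OP04}. If $M=M_1\vot M_2=N_1\vot N_2$ are II$_1$ factors and $N_1\prec_MM_1$, then there are a decomposition $M=M_1^t\vot M_2^{1/t}$ and a unitary $u\in M$ with $uN_1u^*\subseteq M_1^t$.

\section{Property (S) does not imply exactness}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Fix a compact open subgroup $U\subseteq\Sigma$ and a Cayley--Abels graph $Y$. This is a connected, locally finite graph with vertex set $\Sigma/U$, on which $\Sigma$ acts by left translation. Let $o=U$ be the base vertex. Let $C$ be the discrete group of finitely supported integral $1$-chains on $Y$. The action of $\Sigma$ on $C$ has open stabilizers. Define
\[
G=\{(c,\sigma)\in C\rtimes\Sigma:\ \partial c=\delta_{\sigma o}-\delta_o\}.
\]
This is a subgroup of $C\rtimes\Sigma$, and it contains the compact open subgroup $\{0\}\times U$.

Since $Y$ is connected, the chains with boundary $\delta_{\sigma o}-\delta_o$ are precisely the chains of paths from $o$ to $\sigma o$. So $G$ is generated by $\{0\}\times U$ and one element for each edge at $o$. The projection $G\to\Sigma$ is open and onto, and its kernel is the discrete abelian group $N=H_1(Y,\mathbb Z)$.

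\paragraph{Step 1. The group $G$ has property (S).}
Let $E$ be the set of unoriented edges of $Y$, on which $G$ acts through $\Sigma$. For $k=(c,\sigma)\in G$, define $\zeta(k)\in\ell^1(E)^+$ by
\[
\zeta(k)(e)=\begin{cases}|c(e)|+d\big(e,\{o,\sigma o\}\big)&\text{if }c(e)\ne0,\\0&\text{otherwise.}\end{cases}
\]
Suppose that $\norm{\zeta(k)}\le M$. Then $\norm c_1\le M$. The support of $c$ contains a path from $o$ to $\sigma o$, so $d(o,\sigma o)\le M$. Hence $c$ is supported within distance $2M$ of $o$. This leaves finitely many possibilities for $(c,\sigma o)$, and therefore $\norm{\zeta(k)}\to\infty$ as $k\to\infty$.

If $b_L$ is the number of edges within distance $L$ of a vertex, then $|\supp c|\le2b_L+\norm{\zeta(k)}/L$ for every $L\ge 1$. It follows that
\begin{equation}\label{eq:ratio}
\lim_{k\to\infty}\frac{1+|\supp c|}{\norm{\zeta(k)}}=0 .
\end{equation}

Let $g=(a,\alpha)$ and $h=(b,\beta)$ range over a compact set. There is an $r$ such that the chains $\alpha^{-1}a$ and $b$ have $\ell^1$-norm at most $r$ and are supported within distance $r$ of $o$, and such that $d(o,\alpha^{-1}o),d(o,\beta o)\le r$. The function $g^{-1}\cdot\zeta(gkh)$ is given by the defining formula for $\zeta$, with the chain $\alpha^{-1}a+c+\sigma b$ and the base points $\alpha^{-1}o$ and $\sigma\beta o$.

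This chain differs from $c$ on at most $2r$ edges, and on each of them the weight changes by at most $4r$. On every other edge of $\supp c$, the weight changes by at most $r$. Thus
\[
\norm{\zeta(gkh)-g\cdot\zeta(k)}\le 8r^2+r|\supp c|.
\]
By \eqref{eq:normalize} and \eqref{eq:ratio}, the locally constant map $k\mapsto\zeta(k)/\norm{\zeta(k)}$ satisfies \eqref{eq:S}. On the compact open set where $c=0$ we give it any constant value.

Splitting the mass of each edge equally between its endpoints, we obtain such a map into $\Prob(\Sigma/U)=\Prob(G/H)$, where $H=N\rtimes U$. Since $H$ is amenable, Proposition~\ref{prop:crit}(b) applies.

\paragraph{Step 2. The group $G$ is exact if and only if $\Sigma$ is.}
Exactness passes to extensions \cite[Theorem~5.1]{KW99}, which gives one direction.

An lcsc group is exact if and only if it acts amenably on a compact space $Z$, and it then acts amenably on $\Prob(Z)$ \cite[Theorem~2.8 and Lemma~2.6]{Dep20}. Suppose that $G$ has such an action. The $N$-invariant measures form a nonempty compact $G$-invariant subset $Z_0\subseteq\Prob(Z)$, and the action on $Z_0$ factors through $\Sigma$. Composing the approximately equivariant maps $Z_0\to\Prob(G)$ with $\Prob(G)\to\Prob(\Sigma)$ shows that $\Sigma\curvearrowright Z_0$ is amenable. So $\Sigma$ is exact.

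For the last assertion, take for $\Sigma$ a finitely generated non-exact group \cite{Gro03,Osa20} and apply \cite[Theorem~B]{Dep20}.
\end{proof}

\section{Small cancellation groups with property (S)}

In this section we prove Theorem~\ref{thm:sc}, using the notation of Section~\ref{sec:sc}. As in the usual proof that hyperbolic groups are exact \cite[Section~5.3]{BO08}, we average over nested families of geodesics. In our setting, the union of such a family may be very large inside a relator. We therefore treat a relator that carries a long part of a geodesic as a single point, weighted by the length of that part.

We first need a lemma on triangles. Its proof uses Strebel's curvature count \cite{Str90}.

\begin{lemma}\label{lem:triangle}
Let $\gamma_1,\gamma_2,\gamma_3$ be the sides of a geodesic triangle in $X$.
\begin{enumerate}
\item[(a)] Every edge of $\gamma_1$ that is not an edge of $\gamma_2$ or $\gamma_3$ lies in a relator $R$ with
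\[
o_R(\gamma_i)+o_R(\gamma_j)>\tfrac38\gi(R)\qquad\text{for all }i\ne j.
\]
\item[(b)] Every relator $R$ satisfies $o_R(\gamma_2)+o_R(\gamma_3)\ge\frac34\big(o_R(\gamma_1)-\frac18\gi(R)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a diagram $D$ for the triangle as in (F3). Each side is embedded in $D$. So an edge of a side that lies in no face also belongs to another side. Moreover, the boundary of each disc component of $D$ is a concatenation of at most three subpaths of sides.

\paragraph{Step 1. Every face has at most three interior arcs.}
Consider a disc component with at least two faces, and suppress its vertices of degree $2$. Let $\ex(\Pi)$ and $\inn(\Pi)$ be the numbers of exterior and interior arcs of a face $\Pi$. Euler's formula gives
\begin{equation}\label{eq:euler}
6=\sum_\Pi\big(6-2\ex(\Pi)-\inn(\Pi)\big)-2\sum_v(\deg v-3).
\end{equation}
No two exterior arcs of a face are consecutive. Hence $\inn(\Pi)=\ex(\Pi)+j(\Pi)$, where $j(\Pi)$ counts the corners of $\Pi$ between two interior arcs.

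We estimate the contribution of each face to \eqref{eq:euler}. If $\ex(\Pi)\ge2$, it is at most $0$. If $\ex(\Pi)=1$ and the exterior arc is not contained in one side, it is at most $3$, and there are at most three such faces. In every other case the interior arcs make up at least half of $\partial\Pi$. Then $\inn(\Pi)>12$ by (F3), and the contribution is at most $-9$. Since the total is at least $6$, this last case does not occur. So no face has $\ex(\Pi)=0$, and at most three have $\ex(\Pi)=1$.

An interior vertex $v$ contributes $\deg v$ to $\sum_\Pi j(\Pi)$, and a boundary vertex contributes $\deg v-3$. Substituting this in \eqref{eq:euler} and dividing by $3$, we get
\[
\sum_{\ex(\Pi)\ge3}(\ex(\Pi)-2)+\sum_{v\text{ interior}}(\deg v-2)+\sum_{v\text{ boundary}}(\deg v-3)\le1.
\]
Thus either $\ex(\Pi)=3$ and $j(\Pi)=0$, or $\ex(\Pi)\le2$ and $j(\Pi)\le1$. In both cases $\inn(\Pi)\le3$.

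\paragraph{Step 2. Proof of (a).}
Let $\ell_i(\Pi)$ be the number of edges of $\Pi$ on the $i$-th side. The first and last vertices of that side on $\Pi$ are at distance at most $|\partial\Pi|/2$. Since the side is geodesic, $\ell_i(\Pi)\le|\partial\Pi|/2$. By Step~1, fewer than $\gi(R(\Pi))/8$ edges of $\Pi$ are interior. Therefore, for $i\ne j$,
\begin{equation}\label{eq:face}
\ell_i(\Pi)+\ell_j(\Pi)>\tfrac38|\partial\Pi|\ge\tfrac38\gi(R(\Pi)).
\end{equation}
This proves (a). It also gives $\ell_2(\Pi)+\ell_3(\Pi)\ge\frac34\ell_1(\Pi)$.

\paragraph{Step 3. Proof of (b).}
Put $p=\gamma_1\cap R$. Call an edge of $p$ \emph{bad} if, in $D$, it lies on a face $\Pi$ with $R'=R(\Pi)\ne R$. For such an edge put $q=\gamma_1\cap R'$. By (F2), the path $p\cap q$ is shorter than both $\gi(R)/24$ and $\gi(R')/24$.

If $q\not\subseteq p$, then $p\cap q$ is an initial or a terminal segment of $p$. All these cases together account for fewer than $2\gi(R)/24$ bad edges.

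If $q\subseteq p$, then $\ell_1(\Pi)<\gi(R')/24$. By \eqref{eq:face}, the face $\Pi$ then has edges on all three sides. At most one face has this property. Indeed, a tripod drawn in it, with feet on three such edges, cuts $D$ into three parts that each meet only two sides. So there are fewer than $\gi(R)/8$ bad edges in total.

Every other edge of $p$ either lies in no face, and is then an edge of $\gamma_2$ or $\gamma_3$, or lies on a face with $R(\Pi)=R$. Adding the inequalities $\ell_2(\Pi)+\ell_3(\Pi)\ge\frac34\ell_1(\Pi)$ over these faces gives (b).
\end{proof}

Let $\mathcal R$ be the set of relators and $E$ the set of edges of $X$. For $x,y\in G$ and an integer $r\ge0$, let $\mathcal P_r(x,y)$ be the finite set of geodesics that start in the ball $B(x,r)$ and end in $B(y,r)$. Put $\theta=\frac38-\frac1{1000}=0.374$ and define a function on $\mathcal R$ by
\[
a_r(x,y)(R)=\begin{cases}\max_{\gamma\in\mathcal P_r(x,y)}o_R(\gamma)&\text{if this maximum is at least }\theta\gi(R),\\0&\text{otherwise.}\end{cases}
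\]
Let $b_r(x,y)$ be the indicator function of the set of edges common to all geodesics in $\mathcal P_r(x,y)$. Both constructions are $G$-equivariant. The point of the next lemma is that the coefficients of $d(x,y)$ do not depend on $r$.

\begin{lemma}\label{lem:weights}
There is a nondecreasing function $c$ such that, for all $x,y\in G$ and $r\ge0$,
\[
\norm{a_r(x,y)}_1\le216\,d(x,y)+c(r),\qquad
\norm{a_r(x,y)}_1+\norm{b_r(x,y)}_1\ge d(x,y)-c(r).
\]
\end{lemma}

\begin{proof}
Call a relator $R$ \emph{exceptional} if it meets $B(x,r)\cup B(y,r)$ and $\gi(R)\le1000r$. Only finitely many components of $\Theta$ have such small girth, and they are finite. So we can choose $c(r)$, independent of $x$ and $y$, that exceeds $2r$ plus the sum of the numbers of edges of the exceptional relators.

Fix a geodesic $\gamma$ from $x$ to $y$. Given $\gamma'\in\mathcal P_r(x,y)$ from $x'$ to $y'$, choose geodesics $\alpha$ from $x$ to $x'$, $\beta$ from $y$ to $y'$, and $\gamma''$ from $x$ to $y'$. Note that $\gamma''\in\mathcal P_r(x,y)$. Every non-exceptional $R$ satisfies
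\begin{equation}\label{eq:short}
o_R(\alpha),\,o_R(\beta)\le\gi(R)/1000.
\end{equation}

We first prove the upper bound. Let $R$ be non-exceptional with $a_r(x,y)(R)>0$, and let $\gamma'$ attain the maximum. Apply Lemma~\ref{lem:triangle}(b) to the triangles $(\gamma',\gamma'',\alpha)$ and $(\gamma'',\gamma,\beta)$. With \eqref{eq:short}, this gives
\[
o_R(\gamma)\ge\tfrac9{16}o_R(\gamma')-\big(\tfrac{21}{128}+\tfrac7{4000}\big)\gi(R)\ge\tfrac9{16}o_R(\gamma')-0.166\,\gi(R).
\]
Since $o_R(\gamma')\ge0.374\,\gi(R)$, we get $o_R(\gamma)\ge0.118\,o_R(\gamma')$. Hence
\[
a_r(x,y)(R)\le9\,o_R(\gamma)\qquad\text{and}\qquad o_R(\gamma)\ge\gi(R)/23.
\]
By (F2), two of the resulting intervals $\gamma\cap R$ overlap in less than $23/24$ of the length of either. In particular, none contains another. Order them along $\gamma$ and remove from each one its intersection with its predecessor. The remaining parts are edge-disjoint, and each retains at least $1/24$ of its length. So the numbers $o_R(\gamma)$ add up to at most $24\,d(x,y)$, and the upper bound follows.

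For the lower bound, let $e$ be an edge of $\gamma$ that is missed by some $\gamma'\in\mathcal P_r(x,y)$. Assume that $e$ is not among the first or last $r$ edges of $\gamma$ and lies in no exceptional relator. Then $e$ is on neither $\alpha$ nor $\beta$.

If $e$ is not on $\gamma''$, apply Lemma~\ref{lem:triangle}(a) to $(\gamma,\gamma'',\beta)$. Otherwise, apply it to $(\gamma'',\gamma',\alpha)$. By \eqref{eq:short}, the edge $e$ lies in a relator $R$ with $o_R(\gamma)\ge\theta\gi(R)$ or $o_R(\gamma'')\ge\theta\gi(R)$. In both cases $a_r(x,y)(R)\ge o_R(\gamma)$. So there are at most $\norm{a_r(x,y)}_1$ such edges $e$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
We may assume that $G$ is infinite. For $T\ge1$, put
\[
\zeta_T(x,y)=\sum_{r=1}^T\big(a_r(x,y)+b_r(x,y)\big)\in\ell^1(\mathcal R\sqcup E)^+.
\]
Write $d=d(x,y)$. By Lemma~\ref{lem:weights}, we have $\norm{\zeta_T(x,y)}_1\ge T(d-c(T))$.

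Suppose that $d(x,x_1)\le1$ and $d(y,y_1)\le1$. Then
\[
\mathcal P_{r-1}(x,y)\subseteq\mathcal P_r(x_1,y_1)\subseteq\mathcal P_{r+1}(x,y).
\]
Enlarging the family of geodesics increases $a_r$ and decreases $b_r$. Hence, pointwise,
\[
|a_r(x_1,y_1)-a_r(x,y)|\le a_{r+1}(x,y)-a_{r-1}(x,y),
\]
and the same holds for $b_r$ with $r+1$ and $r-1$ exchanged. Summing over $r$, we get
\[
\norm{\zeta_T(x_1,y_1)-\zeta_T(x,y)}_1\le2\norm{a_{T+1}(x,y)}_1+2\norm{b_0(x,y)}_1\le434\,d+2c(T+1).
\]
By \eqref{eq:normalize}, the normalizations of $\zeta_T(x,y)$ and $\zeta_T(x_1,y_1)$ differ by at most $868/T+o(1)$ as $d\to\infty$.

Relators are finite and $G$ acts freely on vertices, so $G\curvearrowright\mathcal R\sqcup E$ has finite stabilizers. Send a representative of each orbit to the uniform measure on its stabilizer. This extends to an equivariant affine contraction $\Prob(\mathcal R\sqcup E)\to\Prob(G)$. Let $\eta_T(k)$ be the image of the normalization of $\zeta_T(1,k)$, defined arbitrarily for the finitely many $k$ where this vector vanishes. Since $\zeta_T(1,gkh)=g\cdot\zeta_T(g^{-1},kh)$, we obtain
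\[
\limsup_{k\to\infty}\norm{\eta_T(gkh)-g\cdot\eta_T(k)}\le\frac{868\max\{|g|,|h|\}}T.
\]
Proposition~\ref{prop:crit}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Let $(\Theta_n)_n$ be an expander of bounded degree whose girths tend to infinity and whose diameters are $O(\gi_n)$, for example from \cite{LPS88}. After passing to a subsequence, \cite[Theorem~2.7]{Osa20} provides a labelling over a finite set with the following property.
\begin{equation}\label{eq:unique}
\text{\begin{tabular}{l}The label of a reduced path of length at least $\gi_n/24$ in $\Theta_n$\\ is read on no other path in $\Theta$.\end{tabular}}
\end{equation}
The associated group has property (S) by Theorem~\ref{thm:sc}. It contains the expander isometrically by (F1), so it is not exact. By \eqref{eq:unique}, the graph $\Theta$ has no nontrivial label-preserving automorphism, so the group is torsion-free \cite[Theorem~2.18]{Gru15}. It is acylindrically hyperbolic \cite[Theorem~1.1]{GS18}, and hence icc with simple reduced C$^*$-algebra \cite[Theorem~2.35]{DGO17}.

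The residually finite non-exact groups of \cite[Section~3]{Osa18} have graphical $C'(1/24)$ presentations with finite components. So Theorem~\ref{thm:sc} applies to them too.
\end{proof}

\section{Property (S) and unique prime factorization}

Let $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ be as in Theorem~\ref{thm:upf}. Write $M=L(\Gamma)$, $M_j=L(\Gamma_j)$ and $\widehat M_j=L(\prod_{i\ne j}\Gamma_i)$. The following proposition adapts the argument of \cite{Oza04,OP04}.

\begin{proposition}\label{prop:location}
If $Q\subseteq M$ is a unital von Neumann subalgebra with $Q\not\prec_M\widehat M_j$ for all $j$, then $Q'\cap M$ is amenable.
\end{proposition}

\begin{proof}
By Popa's criterion, there are unitaries $u_k\in Q$ whose Fourier coefficients have $\ell^2$-mass tending to zero on $\{s\in\Gamma:s_j\in F\}$, for every $j$ and every finite $F\subseteq\Gamma_j$. Let $\eta_j$ witness property (S) for $\Gamma_j$, and put $\eta(s)=\eta_1(s_1)\otimes\dots\otimes\eta_n(s_n)$. Define an isometry
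\[
V:\ell^2(\Gamma)\to\ell^2(\Gamma)\otimes\ell^2(\Gamma),\qquad V\delta_s=\eta(s)^{1/2}\otimes\delta_s.
\]
For $g,h\in\Gamma$, the operator $V\lambda_g\rho_h-(\lambda_g\otimes\lambda_g\rho_h)V$ sends $\delta_s$ to
\[
\big(\eta(gsh^{-1})^{1/2}-(g\cdot\eta(s))^{1/2}\big)\otimes\delta_{gsh^{-1}}.
\]
These vectors are orthogonal, and their norms tend to zero when all coordinates of $s$ tend to infinity. So the images of the $u_k$ under this operator tend to zero in norm.

The representation $(g,h)\mapsto\lambda_g\otimes\lambda_g\rho_h$ comes from a free action of $\Gamma\times\Gamma$. It is therefore a multiple of the regular representation. For $a\in\mathbb C[\Gamma]^d$, we conclude that
\[
\limsup_k\Big|\sum_i\langle a_iu_k,u_ka_i\rangle\Big|=\limsup_k\Big|\sum_i\langle a_iu_ka_i^*,u_k\rangle\Big|\le\norm a_{\oh}^2.
\]
The sums on the left are $\norm{.}_2$-continuous in $a$, uniformly in $k$. By property (OH), the inequality extends to all tuples in $M^d$. In particular,
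\[
\sum_i\norm{x_i}_2^2\le\norm x_{\oh}^2\qquad\text{for all }x\in(Q'\cap M)^d.
\]
Let $v_1,\dots,v_d\in Q'\cap M$ be unitaries and $p$ a nonzero central projection of $Q'\cap M$. Apply the last inequality to the $d^\ell$ products $pv_{i_1}\cdots v_{i_\ell}$. This gives
\[
d^\ell\tau(p)\le\Big\lVert\sum_ipv_i\otimes\overline{pv_i}\Big\rVert^\ell .
\]
Letting $\ell\to\infty$ shows that the norm equals $d$. By Haagerup's criterion, $Q'\cap M$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upf}]
For $n=1$ we have $\widehat M_1=\mathbb C$, so (i) follows from Proposition~\ref{prop:location}.

By Lemma~\ref{lem:OH}, the hypotheses pass to subproducts of $\Gamma$. By induction on $m$, it thus suffices to prove (ii) for $m=2$. After amplifying $N_1$, we have $M=N_1\vot N_2$. One of the two factors is nonamenable, say $N_2$. Proposition~\ref{prop:location} gives $N_1\prec_M\widehat M_j$ for some $j$. Since $N_1$ is diffuse, this forces $n\ge2$.

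By \cite[Proposition~12]{OP04}, we may assume that $M=\widehat M_j^t\vot M_j^{1/t}$ and $N_1\subseteq\widehat M_j^t$. The splitting theorem of Ge and Kadison \cite{GK96} then yields a factor $N_3$ with
\[
\widehat M_j^t=N_1\vot N_3\qquad\text{and}\qquad N_2=N_3\vot M_j^{1/t}.
\]
If $N_3$ is finite-dimensional, take $I_2=\{j\}$. Otherwise, apply induction on $n$ to the first decomposition and add $j$ to the set that corresponds to $N_3$. Finally, each $M_j$ is prime by (i), which gives the last assertion.
\end{proof}

\section{Examples of non-exact groups with unique prime factorization}

In this section we prove Theorem~\ref{thm:family}. Our groups are limits of hyperbolic groups. We first choose a labelling for which adding one very large relator barely increases operator norms. We then add relators so sparsely that property (OH) survives in the limit.

Start with the labelled expander from the proof of Corollary~\ref{cor:ex}. We refine its labelling, using the local lemma in the same way as \cite[Section~2]{Osa20}.

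\begin{lemma}\label{lem:label}
The labelling can be chosen so that, in addition to \eqref{eq:unique}, any two distinct reduced paths in $\Theta_n$ of length $t\ge1$ with the same label have initial vertices at distance greater than $2t$.
\end{lemma}

\begin{proof}
Colour the unoriented edges of $\Theta_n$ independently and uniformly with $L$ colours, and append the colour to the label. This preserves \eqref{eq:unique}, so only lengths $t<\gi_n/24$ matter.

Consider two distinct reduced paths of such a length $t$, with the same original label and with initial vertices at distance at most $2t$. Both paths are simple. Their $i$-th edges are distinct for every $i$, because a path is determined by its label and any one of its edges together with the position of that edge. The event that their colours agree therefore forces at least $t$ edges to be monochromatic in groups of size at least two. Its probability is at most $L^{-t/2}$.

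Each edge is involved in at most $C^t$ such events of length $t$, where $C\ge1$ depends only on the degree bound. So an event of length $t$ shares an edge with at most $2tC^s$ events of length $s$. Give the events of length $t$ the weight $(2C)^{-t}$. Since
\[
(2C)^{-t}\prod_{s\ge1}\big(1-(2C)^{-s}\big)^{2tC^s}\ge\big(2C\exp(4)\big)^{-t},
\]
the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} gives a colouring that avoids all events once $L\ge(2C\exp(4))^2$. This bound does not depend on $n$.
\end{proof}

Fix such a labelling over a finite set $S$, and let $F_S$ be the free group on $S$. For $I\subseteq\mathbb N$, let $G_I$ be the quotient of $F_S$ defined by $\bigsqcup_{n\in I}\Theta_n$. If $I$ is finite, then $G_I$ is hyperbolic \cite[Theorem~2.16]{Gru15}, hence exact. By \eqref{eq:unique}, the group $G_I$ acts freely on its set of relators. By (F4) and Dehn's algorithm,
\begin{equation}\label{eq:local}
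\text{whether a word of length at most $L$ is trivial in $G_I$ depends only on $\{n\in I:\gi_n<2L\}$.}
\end{equation}

The next lemma is a rapid decay estimate whose constant does not depend on the last relator. The counting is modelled on the relatively hyperbolic case \cite{DS05}. See \cite{AD12} for classical small cancellation groups.

\begin{lemma}\label{lem:RD}
For every finite $K\subseteq\mathbb N$ there is a constant $C_K$ with the following property. Let $r\ge1$, and let $G=G_K$, or $G=G_{K\cup\{n\}}$ with $n\notin K$ and $\gi_n\ge1000r$. Then
\[
\norm{\lambda(f)}\le C_Kr^3\norm f_2
\]
for every $f\in\mathbb C[G]$ supported in $B(1,r)$.
\end{lemma}

\begin{proof}
Throughout, $C$ denotes constants depending only on $K$ and $S$. Let $\delta\ge1$ bound the diameters of the $\Theta_m$ with $m\in K$, and write $\gi=\gi_n$. Choose geodesics $[x,z]$ equivariantly for all ordered pairs of vertices. Let $N(x,z)$ be the set of vertices within distance $r$ of $x$ and within distance $\delta$ of $[x,z]$. Then $|N(x,z)|\le Cr$.

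\paragraph{Step 1. An estimate inside $\Theta_n$.}
Let $R_0$ be a copy of $\Theta_n$ in the Cayley graph. For a nonnegative function $F$ supported in $B(1,r)$, consider the matrix $A_F=(F(p^{-1}q))_{p,q\in R_0}$. We claim that
\begin{equation}\label{eq:kernel}
\norm{A_F}\le Cr\norm F_2.
\end{equation}
Suppose first that $F=1_W$, where $W$ is a set of elements of length $t\ge1$. By (F1) and Lemma~\ref{lem:label}, for each $w\in W$ the vertices $p\in R_0$ with $pw\in R_0$ are more than $2t$ apart. So at most one of them lies in any ball $B(q,t)$. Hence every row sum of $A_F^*A_F$ is at most $|W|$, and $\norm{A_F}\le|W|^{1/2}$.

Next let $F$ be supported on the sphere of radius $t$, with values $F_1\ge\dots\ge F_m$, where $m\le(2|S|)^t$. Writing $F$ as a positive combination of its level sets gives
\[
\norm{A_F}\le\sum_iF_i\big(\sqrt i-\sqrt{i-1}\big)\le\sum_i\frac{F_i}{\sqrt i}\le(1+\log m)^{1/2}\norm F_2.
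\]
Summing over $0\le t\le r$ with the Cauchy--Schwarz inequality proves \eqref{eq:kernel}.

\paragraph{Step 2. Triangles with a short side.}
For given $x,z$, at most one copy $R$ of $\Theta_n$ meets $B(x,r)$ and satisfies $o_R([x,z])\ge\gi/3$. To see this, take $v\in R\cap B(x,r)$ and let $w$ be the first vertex of $[x,z]$ in $R$. The geodesics from $v$ to $w$ lie in $R$, and the segment of $[x,z]$ from $x$ to $w$ has no edge in $R$. Lemma~\ref{lem:triangle}(b) gives $d(v,w)\le\gi/8+4r/3$, so $d(x,w)\le\gi/7$. Two such copies would share a path of length at least $\gi/3-\gi/7$, contradicting (F2). We call this copy $R(x,z)$ when it exists.

Now let $d(x,y)\le r$. Let $p$ be the last vertex of $[x,y]$ within distance $\delta$ of $[x,z]$. Let $q$ be the first vertex of $[x,y]$, at or after $p$, within distance $\delta$ of $[y,z]$. Then $p\in N(x,z)$ and $q\in N(y,z)$. We claim that
\begin{equation}\label{eq:dichotomy}
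p=q\qquad\text{or}\qquad p,q\in R(x,z)=R(y,z).
\end{equation}
Indeed, an edge between $p$ and $q$ has one endpoint farther than $\delta$ from $[x,z]$ and one endpoint farther than $\delta$ from $[y,z]$. By Lemma~\ref{lem:triangle}(a), it lies in a relator $R$ that meets one of these two sides. So $R$ has diameter greater than $\delta$ and is a copy of $\Theta_n$. The same lemma shows that $o_R([x,z])$ and $o_R([y,z])$ exceed $3\gi/8-r\ge\gi/3$. Thus $R=R(x,z)=R(y,z)$, and \eqref{eq:dichotomy} follows. If $G=G_K$, only the case $p=q$ occurs.

\paragraph{Step 3. Counting.}
We may assume that $f\ge0$. For nonnegative $\varphi,\psi\in\ell^2(G)$, the number $\langle\lambda(f)\varphi,\psi\rangle$ is the sum of
\[
f(x^{-1}y)\,\varphi(y^{-1}z)\,\psi(x^{-1}z)
\]
over the $G$-orbits of triples $(x,y,z)$. We split this sum according to \eqref{eq:dichotomy}.

Put $F_w(a,b)=f(a^{-1}wb)$ if $[a,wb]$ passes through both $1$ and $w$, and $F_w(a,b)=0$ otherwise. Such a triple $(w,a,b)$ is determined by $k=a^{-1}wb$ and two vertices of $[1,k]$. Hence
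\[
\sum_w\norm{F_w}_2^2\le(r+1)^2\norm f_2^2,
\]
and $F_w=0$ unless $|w|\le r$.

Consider the orbits with $p\ne q$. Each has a unique representative with $R(x,z)=R_0$. Write $x=pa$ and $y=qb$. Put $\Phi_q(b,z)=\varphi((qb)^{-1}z)$ if $R(qb,z)=R_0$ and $q\in N(qb,z)$, and $\Phi_q(b,z)=0$ otherwise. Define $\Psi_p(a,z)$ from $\psi$ in the same way.

Since $G$ acts freely on relators, for each $k\in G$ there is at most one $y$ with $R(y,yk)=R_0$. Therefore
\[
\sum_{q}\norm{\Phi_q}_2^2\le Cr\norm\varphi_2^2,\qquad\sum_{p}\norm{\Psi_p}_2^2\le Cr\norm\psi_2^2.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:kernel}, these orbits contribute at most
\begin{align*}
\sum_{p,q\in R_0}\sum_{a,b,z}F_{p^{-1}q}(a,b)\Phi_q(b,z)\Psi_p(a,z)
&\le\sum_{p,q\in R_0}\norm{F_{p^{-1}q}}_2\norm{\Phi_q}_2\norm{\Psi_p}_2\\
&\le Cr^3\norm f_2\norm\varphi_2\norm\psi_2.
\end{align*}

For the orbits with $p=q$, take the representative with $p=1$. Put $\Phi(b,z)=\varphi(b^{-1}z)$ if $1\in N(b,z)$, and zero otherwise, and define $\Psi$ likewise from $\psi$. Then $\norm\Phi_2^2\le Cr\norm\varphi_2^2$ and $\norm\Psi_2^2\le Cr\norm\psi_2^2$. These orbits contribute at most $\norm{F_1}_2\norm\Phi_2\norm\Psi_2\le Cr^2\norm f_2\norm\varphi_2\norm\psi_2$.
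\end{proof}

Fix a countable exact group $\Lambda$ and integers $k\ge0$ and $d\ge1$. For a tuple $\bI=(I_1,\dots,I_k)$ of subsets of $\mathbb N$, put
\[
\Gamma_\bI=\Lambda\times G_{I_1}\times\dots\times G_{I_k}.
\]
This is a quotient of $\Omega=\Lambda\times F_S^k$. For $a\in\mathbb C[\Omega]^d$, we write $a_\bI$ for its image in $\mathbb C[\Gamma_\bI]^d$.

\begin{lemma}\label{lem:strong}
Let $\bK$ be a tuple of finite sets, and let $\bK_n$ be obtained by adding $n$ to some fixed entries of $\bK$. Then $\limsup_n\norm{a_{\bK_n}}_{\oh}\le\norm{a_\bK}_{\oh}$ for all $a\in\mathbb C[\Omega]^d$.
\end{lemma}

\begin{proof}
Write $\Gamma_\bK\times\Gamma_\bK=\Lambda^2\times P$ and $\Gamma_{\bK_n}\times\Gamma_{\bK_n}=\Lambda^2\times P_n$, where $P$ and $P_n$ are quotients of $F_S^{2k}$. The estimate of Lemma~\ref{lem:RD} multiplies over direct products. Indeed, convolution by a function $f(s,t)$ is dominated in norm by convolution by $s\mapsto\norm{\lambda(f(s,\cdot))}$.

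Let $b\in\mathbb C[F_S^{2k}]$ be supported in a product of balls of radius $r$, and fix $\ell\ge1$. For large $n$, the element $(b^*b)^\ell$ has the same $\ell^2$-norm in $P_n$ as in $P$, by \eqref{eq:local}. Hence, with $C$ independent of $n$ and $\ell$,
\[
\norm b_{C^*_r(P_n)}^{2\ell}\le\big(C(2\ell r)^3\big)^{2k}\norm{(b^*b)^\ell}_{\ell^2(P)}\le\big(C(2\ell r)^3\big)^{2k}\norm b_{C^*_r(P)}^{2\ell}.
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives $\limsup_n\norm b_{C^*_r(P_n)}\le\norm b_{C^*_r(P)}$. So we have a $^*$-homomorphism
\[
C^*_r(P)\to\prod_nC^*_r(P_n)\Big/\bigoplus_nC^*_r(P_n).
\]
Since $C^*_r(\Lambda^2)$ is exact, this induces a $^*$-homomorphism
\[
C^*_r(\Lambda^2\times P)\to\prod_nC^*_r(\Lambda^2\times P_n)\Big/\bigoplus_nC^*_r(\Lambda^2\times P_n).
\]
Apply it to $\sum_ia_i\otimes\overline{a_i}$.
\end{proof}

Let $\mathcal B(\bI)$ be the unit ball of $(L(\Gamma_\bI)^d,\norm{.}_{\oh})$. We identify its elements with their Fourier coefficient functions, pulled back to $\Omega$. We say that $\bI_l\to\bI$ if the indicator functions of all entries converge pointwise.

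\begin{lemma}\label{lem:closed}
If $\bI_l\to\bI$ and $x_l\in\mathcal B(\bI_l)$ converge pointwise on $\Omega$ to $x$, then $x\in\mathcal B(\bI)$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, the kernels of $\Omega\to\Gamma_{\bI_l}$ and $\Omega\to\Gamma_\bI$ eventually agree on every finite set. In particular, $x$ factors through $\Gamma_\bI$. A tuple of functions on $\Gamma_\bI$ belongs to $\mathcal B(\bI)$ if and only if
\[
\Big|\Big\langle\Big(\sum_ix_i\otimes\overline{x_i}\Big)*\xi,\xi'\Big\rangle\Big|\le\norm\xi_2\norm{\xi'}_2
\]
for all finitely supported $\xi,\xi'$ on $\Gamma_\bI\times\Gamma_\bI$. Here the boundedness of each $x_i$ follows by testing on vectors of the form $\xi_0\otimes\overline{\xi_0}$. Each such inequality involves only finitely many group elements, so it passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Enumerate the countably many triples $(\Lambda,k,d)$, where $\Lambda$ is a finite, possibly empty, product of groups from $\mathcal C$. For each triple, fix an increasing exhaustion $(E_j)_j$ of $\Omega$ by finite sets. We construct $J=\{n_1<n_2<\cdots\}$ inductively, starting from $n_1=1$.

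Suppose that $J_j=\{n_1,\dots,n_j\}$ has been chosen. Consider one of the first $j$ triples and a tuple $\bK$ of subsets of $J_j$. The group $\Gamma_\bK$ is exact, so it has property (OH). The restrictions of $\mathcal B(\bK)$ to $E_j$ form a bounded set in a finite-dimensional space. Hence there is a finite set $\mathcal A(j,\bK)\subseteq\mathbb C[\Omega]^d$ such that $\norm{a_\bK}_{\oh}\le1$ for all $a\in\mathcal A(j,\bK)$, and such that every element of $\mathcal B(\bK)$ is within $1/j$ on $E_j$ of one of these $a_\bK$.

Choose $n_{j+1}>n_j$ so large that the following two conditions hold, for the first $j$ triples and all such $\bK$.
\begin{enumerate}
\item[(1)] If $K_i\subseteq I_i\subseteq K_i\cup[n_{j+1},\infty)$ for all $i$, then every element of $\mathcal B(\bI)$ is within $2/j$ on $E_j$ of $a_\bI$ for some $a\in\mathcal A(j,\bK)$.
\item[(2)] If $\bK'$ is obtained by adding $n_{j+1}$ to some entries of $\bK$, then $\norm{a_{\bK'}}_{\oh}\le\norm{a_\bK}_{\oh}+2^{-j}$ for every $a$ selected so far for that triple.
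\end{enumerate}
Condition (2) can be met by Lemma~\ref{lem:strong}. If (1) failed for arbitrarily large $n_{j+1}$, we would obtain counterexamples $x_l\in\mathcal B(\bI_l)$ with $\bI_l\to\bK$. A subsequence converges pointwise, and its limit lies in $\mathcal B(\bK)$ by Lemma~\ref{lem:closed}. Since $a_{\bI_l}\to a_\bK$ pointwise by \eqref{eq:local}, this contradicts the choice of $\mathcal A(j,\bK)$.

Now fix a triple, a tuple $\bI$ of subsets of $J$, and $x\in\mathcal B(\bI)$. For large $j$, condition (1) gives $a^j\in\mathcal A(j,\bI\cap J_j)$ such that $a^j_\bI$ is within $2/j$ of $x$ on $E_j$. By (2),
\[
\norm{a^j_{\bI\cap J_l}}_{\oh}\le1+2^{1-j}\qquad\text{for all }l\ge j.
\]
Letting $l\to\infty$ and using Lemma~\ref{lem:closed}, we get $\norm{a^j_\bI}_{\oh}\le1+2^{1-j}$. Since $a^j_\bI\to x$ coefficientwise, the group $\Gamma_\bI$ has property (OH).

For every infinite $I\subseteq J$, the group $G_I$ is icc, non-exact and has property (S), as in the proof of Corollary~\ref{cor:ex}. By (F4) and \eqref{eq:unique}, the label of a shortest cycle of $\Theta_n$ is trivial in $G_I$ only if $n\in I$. So different sets $I$ give different normal subgroups of $F_S$. A countable group is a quotient of $F_S$ in only countably many ways. The groups $G_I$ therefore fall into continuum many isomorphism classes, and we let $\mathcal G$ consist of one group from each class.
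\end{proof}

\end{document}
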